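\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\St}{\mathcal{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Invariant Manifolds from One Scalar Inequality]{A Short Proof of the Invariant Manifold Theorem under Exponential Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B42, 37D10, 37L25}
\keywords{Non-autonomous equations; Inertial manifolds; Exponential splitting}

\begin{document}

\begin{abstract}
Carvalho, Lappicy, Moreira and Oliveira-Sousa proved that a Lipschitz perturbation of a linear process with exponential splitting has an invariant graph and a complementary stable graph, with explicit rates of growth and attraction. We give a short proof that works in the original norm of the space. After Perron's fixed point argument, the Lipschitz constants and all the rates follow from one scalar differential inequality. The proof needs only the gap condition $\gamma-\rho>4M\ell$, in which the factor $4$ cannot be lowered.
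\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An invariant manifold theorem usually provides a graph together with three estimates: a bound on its slope, a bound on the growth of solutions along it, and a rate at which other solutions approach it. The graph comes from a contraction, and most of the work goes into the estimates. Our purpose is to obtain all three from a single inequality, in the non-autonomous setting of Carvalho, Lappicy, Moreira and Oliveira-Sousa \cite{CLMO}.

The fixed point method goes back to Lyapunov and Perron \cite{Perron}. See Henry \cite{Henry} for parabolic equations, Foias, Sell and Temam \cite{FST} for inertial manifolds, and Zelik \cite{Zelik} for a survey. The proof in \cite{CLMO} follows Henry. It runs a contraction in a space of Lipschitz graphs, compares each solution with a family of auxiliary ones, and applies Gr\"onwall's lemma five times.

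Sharp gap conditions are due to Miklav\v{c}i\v{c} \cite{Mik} and Romanov \cite{Rom}, and to Casta\~neda and Rosa \cite{CR} and Latushkin and Layton \cite{LL}, who apply the contraction to individual trajectories. The work closest to ours is that of Czaja, Kalita and Oliveira-Sousa \cite{CKO}, which brings the latter approach to the setting of \cite{CLMO}. They renorm the space with time-dependent norms, obtain the Lipschitz property from a cone condition, and improve the Lipschitz constant by an iteration.

Let us fix the setting. In a Banach space $X$, consider
\begin{equation}\label{eq}
\dot u=A(t)u+f(t,u),
\end{equation}
where $f:\R\times X\to X$ is continuous, $f(t,0)=0$, and each $f(t,\cdot)$ is Lipschitz with the same constant $\ell>0$. The linear part enters only through its evolution process $\{L(t,\tau):t\ge\tau\}\subset\mathcal L(X)$. Thus $L(t,t)=I$, $L(t,s)L(s,\tau)=L(t,\tau)$, and $(t,\tau)\mapsto L(t,\tau)u$ is continuous for each $u\in X$ (on this convention, see Remark \ref{r:cont}).

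A \emph{solution} of $\dot v=A(s)v+g(s)$ on an interval is a continuous function such that, for all $s_0\le s$ in the interval,
\[
v(s)=L(s,s_0)v(s_0)+\int_{s_0}^sL(s,r)g(r)\,dr .
\]
Solutions of \eqref{eq} correspond to $g=f(\cdot,v(\cdot))$. As is standard, each initial condition $(\tau,u)$ has a unique forward solution $T(t,\tau)u$, which is continuous in $(t,\tau,u)$.

\begin{definition}
A family $\{\M(t):t\in\R\}$ of Lipschitz manifolds is an \textbf{invariant manifold} if $T(t,\tau)\M(\tau)=\M(t)$ for $t\ge\tau$, and there is $\beta\in\R$ such that each bounded $U\subset X$ admits a constant $K$ with
\[
\sup_{u\in U}\operatorname{dist}(T(t,\tau)u,\M(t))\le Ke^{-\beta(t-\tau)},\qquad t\ge\tau .
\]
It is an \textbf{inertial manifold} if one can take $\beta>0$.
\end{definition}

This bound includes both the forward and the pullback domination required in \cite{CLMO}.

\begin{definition}
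The process $L$ has \textbf{exponential splitting}, with constant $M\ge1$, exponents $\gamma>\rho$ and projections $Q(t)\in\mathcal L(X)$, if the following holds for all $t\ge\tau$:
\begin{itemize}
\item[(a)] $Q(t)L(t,\tau)=L(t,\tau)Q(\tau)$;
\item[(b)] $L(t,\tau):\operatorname{Im}Q(\tau)\to\operatorname{Im}Q(t)$ is an isomorphism, whose inverse is written $L(\tau,t)$;
\item[(c)] $\|L(t,\tau)(I-Q(\tau))\|\le Me^{-\gamma(t-\tau)}$ and $\|L(\tau,t)Q(t)\|\le Me^{\rho(t-\tau)}$.
\end{itemize}
When $\rho=-\gamma$, the splitting is an \textbf{exponential dichotomy}.
\end{definition}

Our proof rests on two observations.
\begin{itemize}
\item[(i)] When $M>1$, the norms of the two components of a solution need not satisfy a useful differential inequality. The two integrals that \emph{bound} these norms in Perron's formula always do. If they are called $x$ and $y$, then $(x-ky)'\le-\beta(x-ky)$ for explicit $k$ and $\beta$. This gives the final Lipschitz constant and the growth rate at once.
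\item[(ii)] Any forward solution can be given a past on the manifold, at the price of one jump. The jump merely adds a term to $x$, so the same inequality gives the attraction estimate, with prefactor exactly $M$.
\end{itemize}
No renorming, space of graphs or iteration of constants is needed, and no result of the papers above is used.

Several ingredients are known. Lemma \ref{l:perron} and the contraction on trajectories are classical, and are also the starting point of \cite{CKO}. Lemma \ref{l:cone} is a scalar form of the cone inequalities of \cite{MPS,Rom,Zelik}; see Koksch and Siegmund \cite{KS} for non-autonomous cone conditions and comparison arguments. Without the jump, integral inequalities of this type are familiar in dichotomy theory \cite{DK,BV}. Extending a solution to the past is a known device for exponential tracking \cite{Zelik}. Finally, our gap condition and exponents improve those of \cite{CLMO}, but they already appear in \cite[Theorem 3.1]{CKO}, for the sum norm and $L_1=L_2=M\ell$. That paper also treats other norms and $C^1$ regularity, which we do not. Our contribution is the proof obtained by combining (i) and (ii).

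Section \ref{s:main} proves the existence of the invariant manifold (Theorem \ref{t:inv}) and of its stable manifold (Theorem \ref{t:st}). Section \ref{s:app}, on which these proofs do not depend, derives the saddle point property and the roughness of dichotomies, and examines the hypotheses.

\section{Invariant and Stable Manifolds}\label{s:main}

\subsection{The Invariant Manifold}

Write $a:=M\ell$ and assume the gap condition
\begin{equation}\label{gap}
\gamma-\rho>4M\ell .
\end{equation}
Since $k/(1+k)^2$ increases from $0$ to $1/4$ on $[0,1]$, there is a unique $k\in(0,1)$ with
\begin{equation}\label{k}
a(1+k)^2=(\gamma-\rho)k .
\end{equation}
In particular $k<4M\ell/(\gamma-\rho)$. Our exponents are
\[
\alpha:=\rho+a(1+k),\qquad \beta:=\gamma-a(1+k).
\]

\begin{theorem}\label{t:inv}
Let $L$ have exponential splitting and let \eqref{gap} hold. There is a continuous map $\Sigma^*:\R\times X\to X$ with $\Sigma^*(t,0)=0$ and
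\begin{gather*}
\Sigma^*(t,u)=\Sigma^*(t,Q(t)u)=(I-Q(t))\Sigma^*(t,u),\\
\|\Sigma^*(t,u)-\Sigma^*(t,\tilde u)\|\le Mk\|u-\tilde u\|,
\end{gather*}
whose graphs $\M(t):=\{q+\Sigma^*(t,q):q\in\operatorname{Im}Q(t)\}$ form an invariant manifold. For $t\ge\tau$, the map $T(t,\tau):\M(\tau)\to\M(t)$ is a bijection, whose inverse is written $T(\tau,t)$. With $P_{\Sigma^*}(t)u:=Q(t)u+\Sigma^*(t,u)$, every $(\tau,u)\in\R\times X$ satisfies:
\begin{itemize}
\item[(i)] for $t\le\tau$,
\[
\|T(t,\tau)P_{\Sigma^*}(\tau)u\|\le M(1+k)e^{-\alpha(t-\tau)}\|P_{\Sigma^*}(\tau)u\|;
\]
\item[(ii)] for $t\ge\tau$,
\[
\|T(t,\tau)u-P_{\Sigma^*}(t)T(t,\tau)u\|\le Me^{-\beta(t-\tau)}\|u-P_{\Sigma^*}(\tau)u\|.
\]
\end{itemize}
If $\beta>0$, the manifold is inertial.
\end{theorem}

\begin{remark}\label{r:compare}
This contains \cite[Theorem 2.1]{CLMO}, constants included. The hypothesis there is
\[
(\gamma-\rho)/\ell>\max\{M^2+2M+\sqrt{8M^3},\,3M^2+2M\},
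\]
which implies \eqref{gap} because $3M^2+2M\ge5M$. The conclusion there has a Lipschitz constant $\kappa$, has $\kappa$ in place of $k$ in (i) and in $\alpha$, and has
\[
\delta=\gamma-a-\frac{a^2(1+\kappa)(1+M)}{\gamma-\rho-a(1+\kappa)}
\]
in place of $\beta$. It follows from ours for any $\kappa\ge Mk$ with $a(1+\kappa)<\gamma-\rho$. Indeed, \eqref{k} gives
\[
k=\frac{a(1+k)}{\gamma-\rho-a(1+k)}\le\frac{a(1+\kappa)}{\gamma-\rho-a(1+\kappa)},
\]
so $\delta\le\beta$. Under their hypothesis, $\kappa=Mk$ qualifies.

So does every $\kappa$ allowed in their proof. Those values satisfy $Ma(1+\kappa)\le\kappa(\gamma-\rho-2a(1+\kappa))$. Hence $j=\kappa/M$ satisfies $(\gamma-\rho)j\ge a(1+\kappa)(1+2j)\ge a(1+j)^2$, which forces $j\ge k$.
\end{remark}

We first centre the gap. Let $\sigma=(\gamma+\rho)/2$. The substitution $\tilde u(t)=e^{\sigma t}u(t)$ replaces $L(t,\tau)$ by $e^{\sigma(t-\tau)}L(t,\tau)$ and $f(t,u)$ by $e^{\sigma t}f(t,e^{-\sigma t}u)$. It preserves $M,\ell,Q,k$ and subtracts $\sigma$ from $\gamma,\rho,\alpha,\beta$. If $\tilde\Sigma$ satisfies the theorem for the new equation, then $e^{-\sigma t}\tilde\Sigma(t,e^{\sigma t}u)$ satisfies it for the old one. So in the proofs \emph{we assume that $\rho=-\gamma$}. Then $\gamma>2a$, $\alpha=-\beta$, and \eqref{k} gives
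\begin{equation}\label{beta}
\beta=\gamma\,\frac{1-k}{1+k}>0,\qquad a(1+k)-k\gamma=k\beta .
\end{equation}

For $s,r\in[t_0,t_1]$ we have
\[
L(s,r)Q(r)=L(s,t_0)\,[L(t_0,t_1)Q(t_1)]\,L(t_1,r).
\]
Hence this operator is strongly continuous in $(s,r)$, and in particular $Q$ is strongly continuous. The Green function
\[
G(s,r):=\begin{cases}L(s,r)(I-Q(r)),&r\le s,\\-L(s,r)Q(r),&r>s,\end{cases}
\]
is therefore strongly continuous off the diagonal, and $\|G(s,r)\|\le Me^{-\gamma|s-r|}$.

\begin{lemma}[Perron's formula]\label{l:perron}
Let $g$ be bounded and piecewise continuous, and let $\eta\in X$. On $(-\infty,t]$, the only bounded solution of $\dot v=A(s)v+g(s)$ with $Q(t)v(t)=Q(t)\eta$ is
\begin{equation}\label{past}
v(s)=L(s,t)Q(t)\eta+\int_{-\infty}^tG(s,r)g(r)\,dr .
\end{equation}
On $[t,\infty)$, the only bounded solution with $(I-Q(t))v(t)=(I-Q(t))\eta$ is
\begin{equation}\label{future}
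v(s)=L(s,t)(I-Q(t))\eta+\int_t^\infty G(s,r)g(r)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
For $s_0\le s$, the operator $G(s,r)-L(s,s_0)G(s_0,r)$ equals $L(s,r)$ if $s_0<r\le s$, and vanishes otherwise. So both formulas define bounded solutions, and these have the stated projections at $s=t$.

Let $d$ be the difference of two such solutions. In the first case $Q(s)d(s)\equiv0$, so $d(s)=L(s,r)(I-Q(r))d(r)\to0$ as $r\to-\infty$. In the second case $(I-Q(s))d(s)\equiv0$, so $d(s)=L(s,r)Q(r)d(r)\to0$ as $r\to\infty$.
\end{proof}

Every estimate in the two theorems comes from the next lemma.

\begin{lemma}\label{l:cone}
Let $\tau\le t$ and $b,c\ge0$. Let $\phi:(-\infty,t]\to[0,\infty)$ be bounded, and continuous except for a possible jump at $\tau$. Suppose that $\phi\le x+y$, where
\begin{align*}
x(s)&:=c\,\one_{\{s\ge\tau\}}e^{-\gamma(s-\tau)}+a\int_{-\infty}^se^{-\gamma(s-r)}\phi(r)\,dr,\\
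y(s)&:=b\,e^{-\gamma(t-s)}+a\int_s^te^{-\gamma(r-s)}\phi(r)\,dr .
\end{align*}
Then
\begin{equation}\label{key}
x(t)\le kb+c\,e^{-\beta(t-\tau)} .
\end{equation}
If $c=0$, then also $\phi(s)\le(1+k)\,b\,e^{-\beta(t-s)}$ for all $s\le t$.
\end{lemma}

\begin{proof}
For $s\ne\tau$ we have $x'=-\gamma x+a\phi$ and $y'=\gamma y-a\phi$. By $\phi\le x+y$ and \eqref{beta},
\[
(x-ky)'\le-\gamma x-k\gamma y+a(1+k)(x+y)=-\beta(x-ky).
\]
So $e^{\beta s}(x-ky)$ is non-increasing, apart from a jump of size $ce^{\beta\tau}$ at $\tau$. It tends to $0$ as $s\to-\infty$, because $x,y$ are bounded and $\beta>0$. Since $y(t)=b$, this proves \eqref{key}.

If $c=0$, it shows that $x\le ky$ everywhere. Then $\phi\le(1+k)y$, so $y'\ge\beta y$, and $y(s)\le be^{-\beta(t-s)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inv}]
We construct the graph, prove the estimates, and check continuity in time.

\smallskip\noindent\emph{Part 1: the graph.}
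Fix $(t,\eta)$. On bounded continuous functions $z:(-\infty,t]\to X$, with the supremum norm, the right-hand side of
\begin{equation}\label{LP}
z(s)=L(s,t)Q(t)\eta+\int_{-\infty}^tG(s,r)f(r,z(r))\,dr
\end{equation}
is a contraction with constant $2a/\gamma<1$. By Lemma \ref{l:perron}, its fixed point $z_{t,\eta}$ is the only bounded solution of \eqref{eq} on $(-\infty,t]$ with $Q(t)z(t)=Q(t)\eta$. Define
\[
\Sigma^*(t,\eta):=(I-Q(t))z_{t,\eta}(t),\qquad\text{so that}\quad P_{\Sigma^*}(t)\eta=z_{t,\eta}(t).
\]
The algebraic identities for $\Sigma^*$ are immediate, and $z_{t,0}=0$.

Thus $\M(t)$ is the set of points that have a bounded past at time $t$, and this past is unique. A bounded past remains one if it is cut short, or continued for a finite time. Hence $T(t,\tau)$ maps $\M(\tau)$ bijectively onto $\M(t)$.

\smallskip\noindent\emph{Part 2: the estimates.}
Let $w=z_{t,\eta}-z_{t,\tilde\eta}$, and take $\phi=\|w\|$, $b=M\|\eta-\tilde\eta\|$ and $c=0$ in Lemma \ref{l:cone}. Subtracting the two equations \eqref{LP} gives
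\begin{equation}\label{maj}
\|(I-Q(s))w(s)\|\le x(s),\qquad\|Q(s)w(s)\|\le y(s).
\end{equation}
So $\phi\le x+y$, and the lemma yields
\begin{gather*}
\|\Sigma^*(t,\eta)-\Sigma^*(t,\tilde\eta)\|\le x(t)\le Mk\|\eta-\tilde\eta\|,\\
\|w(s)\|\le M(1+k)e^{-\beta(t-s)}\|\eta-\tilde\eta\|,\qquad s\le t .
\end{gather*}
The first line is the Lipschitz bound. The second, with $\eta\in\M(t)$ and $\tilde\eta=0$, is (i).

For (ii), fix $\tau\le t$ and $u\in X$. Put $\eta=T(t,\tau)u$ and $\xi=u-P_{\Sigma^*}(\tau)u\in\ker Q(\tau)$. Give the solution through $u$ the past of $P_{\Sigma^*}(\tau)u$:
\[
\bar u(s):=\begin{cases}z_{\tau,u}(s),&s<\tau,\\T(s,\tau)u,&\tau\le s\le t.\end{cases}
\]
This function jumps by $\xi$ at $\tau$. Therefore $v(s):=\bar u(s)-\one_{\{s\ge\tau\}}L(s,\tau)\xi$ is a bounded solution of $\dot v=A(s)v+f(s,\bar u(s))$ on $(-\infty,t]$, and $Q(t)v(t)=Q(t)\eta$. Represent $v$ by \eqref{past} and subtract \eqref{LP}. For $w=\bar u-z_{t,\eta}$ we get
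\[
w(s)=\one_{\{s\ge\tau\}}L(s,\tau)\xi+\int_{-\infty}^tG(s,r)\big[f(r,\bar u(r))-f(r,z_{t,\eta}(r))\big]dr .
\]
So \eqref{maj} holds again, now with $b=0$ and $c=M\|\xi\|$. By \eqref{key},
\[
\|\eta-P_{\Sigma^*}(t)\eta\|=\|w(t)\|\le x(t)\le Me^{-\beta(t-\tau)}\|\xi\|,
\]
which is (ii). As $\|\xi\|\le M(1+k)\|u\|$, the bound is uniform on bounded sets.

\smallskip\noindent\emph{Part 3: continuity.}
Fix $(t,u)$ and let $v_s=T(s,t)P_{\Sigma^*}(t)u\in\M(s)$, which is continuous in $s\in\R$. Since $\Sigma^*(s,v_s)=(I-Q(s))v_s$,
\[
\|\Sigma^*(s,u')-(I-Q(s))v_s\|\le Mk\,\|Q(s)(u'-v_s)\| .
\]
As $(s,u')\to(t,u)$, the right-hand side tends to $Mk\|Q(t)(u-v_t)\|=0$, and $(I-Q(s))v_s\to\Sigma^*(t,u)$.
\end{proof}

\subsection{The Complementary Stable Manifold}

The process $T$ cannot be reversed in time, but the scalar lemma can. This gives the companion result.

\begin{theorem}\label{t:st}
Under the hypotheses of Theorem \ref{t:inv}, there is a continuous map $\Theta^*:\R\times X\to X$ with $\Theta^*(t,0)=0$ and
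\[
\Theta^*(t,u)=\Theta^*(t,(I-Q(t))u)=Q(t)\Theta^*(t,u),
\]
which is Lipschitz in $u$ with constant $Mk$. Let $P_{\Theta^*}(t)u:=(I-Q(t))u+\Theta^*(t,u)$ and $\St(t):=P_{\Theta^*}(t)X$. For $t\ge\tau$ and $u\in X$, we have $T(t,\tau)\St(\tau)\subset\St(t)$ and
\begin{align}
\|T(t,\tau)P_{\Theta^*}(\tau)u\|&\le M(1+k)e^{-\beta(t-\tau)}\|P_{\Theta^*}(\tau)u\|,\label{decay}\\
\|u-P_{\Theta^*}(\tau)u\|&\le Me^{\alpha(t-\tau)}\|(I-P_{\Theta^*}(t))T(t,\tau)u\|.\label{repel}
\end{align}
\end{theorem}

\begin{remark}
By Remark \ref{r:compare}, this contains \cite[Theorem 2.2]{CLMO}, whose exponent in \eqref{repel} is $\hat\delta=\gamma+\rho-\delta\ge\alpha$. The last projection in \eqref{repel} is printed there at time $\tau$, but its proof concerns time $t$. If $\beta>0$, solutions in $\St$ decay to zero, and $\St$ is what \cite{CLMO} calls the stable manifold of the inertial manifold.
\end{remark}

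\begin{proof}
Again let $\rho=-\gamma$. The contraction of Part 1, with \eqref{future} in place of \eqref{past}, gives a unique bounded solution $z^+_{\tau,\eta}$ of \eqref{eq} on $[\tau,\infty)$ with $(I-Q(\tau))z^+_{\tau,\eta}(\tau)=(I-Q(\tau))\eta$. Define $\Theta^*(\tau,\eta):=Q(\tau)z^+_{\tau,\eta}(\tau)$. Then $\St(\tau)$ is the set of points with a bounded future, so $\St$ is positively invariant.

We apply Lemma \ref{l:cone} to $\phi(s)=\|w(-s)\|$ on $(-\infty,-\tau]$. Now $x$ bounds the $Q$-component of $w$ and $y$ bounds the other one. Taking $w=z^+_{\tau,\eta}-z^+_{\tau,\tilde\eta}$, $b=M\|\eta-\tilde\eta\|$ and $c=0$ gives the Lipschitz bound and \eqref{decay}.

For \eqref{repel}, put $\eta=T(t,\tau)u$ and $\xi=\eta-P_{\Theta^*}(t)\eta\in\operatorname{Im}Q(t)$. Let $\bar u$ equal $T(\cdot,\tau)u$ on $[\tau,t]$ and $z^+_{t,\eta}$ on $(t,\infty)$. Subtracting $\one_{\{s\le t\}}L(s,t)\xi$ removes its jump without changing its $(I-Q)$-component. So, by \eqref{future}, $w=\bar u-z^+_{\tau,u}$ satisfies
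\[
w(s)=\one_{\{s\le t\}}L(s,t)\xi+\int_\tau^\infty G(s,r)\big[f(r,\bar u(r))-f(r,z^+_{\tau,u}(r))\big]dr .
\]
The lemma, with $b=0$, $c=M\|\xi\|$ and the jump at $-t$, gives $\|w(\tau)\|\le Me^{-\beta(t-\tau)}\|\xi\|$. This is \eqref{repel}.

Finally, fix $(t,u)$ and let $v=P_{\Theta^*}(t)u$. Put $v_s=T(s,t)v$ for $s\ge t$ and $v_s=P_{\Theta^*}(s)v$ for $s<t$, so that $v_s\in\St(s)$. Then $v_s\to v$ as $s\to t$. For $s\uparrow t$ this follows from \eqref{repel}, because $T(t,s)v\to v\in\St(t)$. The argument of Part 3, with $Q$ and $I-Q$ exchanged, shows that $\Theta^*$ is continuous.
\end{proof}

\section{Applications and Examples}\label{s:app}

\subsection{Saddle Point Property}

\begin{corollary}
Let $L$ have an exponential dichotomy with $2M\ell<\gamma$. Then $\M(\tau)$ is the set of values at time $\tau$ of solutions that tend to zero as $t\to-\infty$, and $\St(\tau)$ is the corresponding set for $t\to+\infty$. In both cases the convergence is exponential, with rate $\beta=\sqrt{\gamma^2-2M\ell\gamma}$.
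\end{corollary}

\begin{proof}
The two sets consist of the points with a bounded past and a bounded future, respectively. These solutions decay by Theorem \ref{t:inv}(i) and \eqref{decay}. The value of $\beta$ follows from \eqref{k} and \eqref{beta}.
\end{proof}

\subsection{Roughness of Dichotomies}

A single jump also yields the well-known roughness theorem; compare \cite{DK,BV,CLMO}.

\begin{corollary}
Let $L$ have an exponential dichotomy. Let $f(t,u)=B(t)u$, where $B$ is strongly continuous, $\|B(t)\|\le\ell$ and $\theta:=2M\ell/\gamma<1$. Then $T$ has an exponential dichotomy with exponent $\gamma\sqrt{1-\theta}$ and constant $M^2(1+k)/(1-\theta)$. Its projections satisfy $\|Q_\ell(t)-Q(t)\|\le M\theta/(1-\theta)$.
\end{corollary}

\begin{proof}
The sets $\M(\tau)$ and $\St(\tau)$ are now subspaces. A common point lies on a bounded global solution, which vanishes by Theorem \ref{t:inv}(i). Given $u\in X$, solve
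\[
w(s)=G(s,\tau)u+\int_\R G(s,r)B(r)w(r)\,dr
\]
by contraction, among bounded right-continuous functions that are continuous except for a jump at $\tau$. Then $\sup\|w\|\le M\|u\|/(1-\theta)$, the function $w$ solves \eqref{eq} on each side of $\tau$, and $u=w(\tau)-w(\tau^-)$.

Hence $X=\M(\tau)\oplus\St(\tau)$, with projection $Q_\ell(\tau)u=-w(\tau^-)$ onto $\M(\tau)$. Both $Q_\ell(\tau)$ and $I-Q_\ell(\tau)$ have norm at most $M/(1-\theta)$, and $\|Q_\ell(\tau)u-Q(\tau)u\|\le\theta\sup\|w\|$. Invariance, Theorem \ref{t:inv}(i) and \eqref{decay} give the dichotomy.
\end{proof}

\subsection{Sharpness of the Hypotheses}

\begin{remark}
For no $M\ge1$ can the factor $4$ in \eqref{gap} be lowered. We adapt the usual rotation example \cite{CR}. Give $\R^2$ the norm
\[
\|u\|=\max\{|u_1|/M,\ |u_2|/M,\ |u_1-u_2|\}.
\]
Take $A=\operatorname{diag}(-\rho,-\gamma)$, $Qu=(u_1,0)$ and $f(u)=a(u_2-u_1)(1,1)$. The splitting has constant $M$, and $f$ has Lipschitz constant $\ell$. The characteristic polynomial of $A+f$ has discriminant $(\gamma-\rho)(\gamma-\rho-4a)$.

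If $\gamma-\rho<4a$, every non-zero solution crosses the $u_2$-axis, so there is no invariant graph through the origin. If $\gamma-\rho>4a$, the eigenvalues are $-\alpha$ and $-\beta$, and $\Sigma^*(t,u)=(0,-ku_1)$ has Lipschitz constant exactly $Mk$. So the exponents and the Lipschitz constant in Theorem \ref{t:inv} are optimal too.
\end{remark}

\begin{remark}\label{r:cont}
As in \cite{CKO}, we took $L(t,\tau)u$ to be continuous in $(t,\tau)$, whereas \cite{CLMO} writes only continuity in $t$. Under that weaker reading our proofs still give everything except the continuity of $\Sigma^*$ and $\Theta^*$ in time. Indeed, $L$ remains locally bounded, since $L(t,r)Q(r)=L(t,t_0)L(t_0,r)Q(r)$ for $t_0\le r$. The identity $L(t,r')-L(t,r)=L(t,r')[I-L(r',r)]$ then makes it strongly right-continuous in $r$, which suffices for all our integrals.

The continuity of $\Sigma^*$ can actually fail under that reading. In $\R^3$, let $d(s)=h(s)e_1+e_2$. For $s<0$ put $h(s)=\sin(1/s)$ and $m(t,s)=\max\{t/s,0\}$, and for $s\ge0$ put $h(s)=0$ and $m(t,s)=1$. Define
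\begin{gather*}
L(t,s)e_1=e^{t-s}e_1,\qquad L(t,s)e_3=e^{s-t}e_3,\\
L(t,s)d(s)=m(t,s)e^{s-t}d(t).
\end{gather*}
This process is continuous in $t$. It has a dichotomy in which $Q(t)$ projects onto $e_1$ along $d(t)$ and $e_3$. Let $f(u)=\ell u_1e_3$ with $\ell$ small. Since $Q(t)f=0$, every point of an invariant, uniformly Lipschitz graph through the origin has a bounded past. The only such graph is therefore the line spanned by $e_1+\frac\ell2e_3$. Thus $\Sigma^*(t,e_2)=-\frac\ell2h(t)e_3$, which has no limit as $t\uparrow0$.
\end{remark}

\end{document}
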